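# Minimax force estimation for underdamped Langevin dynamics at all sampling frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the force field of a $d$-dimensional underdamped Langevin diffusion from $n$ observations of position and velocity taken $\Delta$ apart. The force is periodic, has $\beta\ge3$ derivatives and need not be a gradient. Whenever $\Delta$ is bounded and $n\Delta\to\infty$, the rate in $L^2$ is
$$\max\Big\{(n\Delta)^{-\frac{\beta}{2\beta+d}},\ \ n^{-\frac{\beta}{2\beta+d+1}},\ \ (n/\Delta)^{-\frac{\beta}{2\beta+d+5/3}}\Big\},$$
with no logarithmic loss. In particular, this solves the low-frequency problem for this non-reversible hypoelliptic model in every dimension. At any fixed step, the problem is ill-posed of degree $5/6$. For gradient forces the resulting rate is faster than any rate attainable from independent samples of the invariant law. The proofs use the non-degenerate Gaussian approximation of position and velocity that underlies parametric inference for hypoelliptic diffusions, combined with velocity averaging.

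## 1. Introduction

Underdamped Langevin equations model molecules, colloids and self-propelled particles. The force in such a model is often unknown, and trajectories are recorded at a time resolution fixed by the experiment. It is then natural to ask how much of the force can be recovered at a given resolution.

For elliptic diffusions this question has a long history. With high-frequency data, the drift of a scalar diffusion can be estimated at the rate of nonparametric regression [5, 15]. For a fixed step, Gobet, Hoffmann and Reiß [11] showed that the scalar problem is ill-posed and found its minimax rates. Nickl and Söhl [18] gave a Bayesian counterpart, and Chorowski [4] constructed a volatility estimator that is optimal in both regimes. Multivariate reversible models were treated in [9, 17]. These low-frequency results rest on the spectral theory of a self-adjoint elliptic generator. The Langevin generator is neither self-adjoint nor elliptic.

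For hypoelliptic diffusions, most of the theory is parametric. Its main tool is a locally Gaussian approximation, which keeps the noise of size $\Delta^{3/2}$ that reaches the position through the velocity. One step of the dynamics then has a non-degenerate Gaussian law. This idea was developed in [8, 10, 20], and Iguchi, Beskos and Pavliotis [16] built on it a joint likelihood for interacting particles. Nonparametric drift estimators are available for a vanishing step [3] and for a continuous record [7]. To our knowledge, the minimax rate at a fixed step was not known, even for $d=1$. Nor was it known how small the step must be to retain the continuous-record rate.

We answer both questions. We start from the Gaussian step used in [16], with two changes: (a) we use it at every time inside a sampling interval; (b) we do not freeze the force over the interval. Its position noise then determines how long a particle feels each Fourier mode of the force.

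### 1.1 Settings

Let $\mathbb T=\mathbb R^d/(2\pi\mathbb Z)^d$, with Lebesgue measure normalised to have mass one. We consider $Z_t=(X_t,V_t)\in\mathbb T\times\mathbb R^d$ solving
$$dX_t=V_t\,dt,\qquad dV_t=\big(F(X_t)-\gamma V_t\big)\,dt+dB_t.\tag{UL}$$
Here:

- $F:\mathbb T\to\mathbb R^d$ is the unknown force, and $\gamma>0$ is known;
- $B$ is a standard Brownian motion (any other known noise level reduces to this one by rescaling time and velocity);
- $Z_0$ is independent of $B$ and follows the invariant law $\pi_F$.

We observe $Z_0,Z_\Delta,\dots,Z_{n\Delta}$. The step $\Delta=\Delta_n$ may be constant or may tend to zero.

### 1.2 Motivating Model Examples

*1. Equilibrium dynamics.* If $F=-\nabla\Phi$, then $\pi_F\propto\exp(-2\gamma\Phi(x)-\gamma|v|^2)$. One can estimate the position density and differentiate its logarithm, a method known as Boltzmann inversion. Remark 1 compares its rate with the optimal one.

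*2. Non-equilibrium dynamics.* Tilted potentials and shear forcing give forces that are not gradients on $\mathbb T$. The invariant law then has no closed form in general. Our estimator does not need one.

### 1.3 Contribution and Organization

Our results are the following.

a. We prove matching upper and lower bounds for every bounded sequence of steps with $n\Delta\to\infty$ (Theorems 1 and 2).

b. For any fixed step, however large, the minimax rate is $n^{-\beta/(2\beta+d+5/3)}$.

c. The continuous-record rate $(n\Delta)^{-\beta/(2\beta+d)}$ is attainable if and only if $n\Delta^{2\beta+d+1}=O(1)$.

Besides the Gaussian step, we borrow several ideas. Lemma A.3 combines a dual form of the velocity averaging lemma [12] with hypoelliptic smoothing, for which see [2]. A related half-derivative gain is used in [22] to prove strong well-posedness of kinetic SDEs. The moment equations in our contrast are of the type introduced by Hansen and Scheinkman [14]. Passing from a least-squares bound to the parameter through a stability estimate is standard in nonlinear inverse problems [19]. The new ingredients are Propositions 1 and 2.

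Section 2 defines the estimator and states the results. Section 3 proves them from the two propositions, and Section 4 concludes. The propositions are proved in the appendices.

**Notation.** For $k\in\mathbb Z^d$, let $\langle k\rangle=\max(1,|k|)$ and $e_k(x)=e^{ik\cdot x}$. We write $f_k$ for the $k$-th Fourier coefficient of $f$ in $x$, and $\|f\|_{H^a}^2=\sum_k\langle k\rangle^{2a}|f_k|^2$. The norm of $L^2(\mathbb T\times\{|v|\le1\})$ is $\|\cdot\|_*$. The law, semigroup and generator of (UL) are $\mathbb P_F$, $P^F_t$ and $\mathcal L_F$. The position marginal of $\pi_F$ has density $\rho_F$. Positive constants $c,C$ may change from line to line. They depend only on $d,\gamma$ and the numbers $\beta,R,D$ introduced below.

## 2. Force Estimation for Underdamped Langevin Dynamics

### 2.1 Construction of the Contrast Function

#### 2.1.1 Main Assumptions

**Assumption 1.** For some $\beta\ge3$ and $R>0$, the force belongs to
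$$\mathfrak F=\{F:\ \|F\|_{H^\beta}\le R,\ \|F\|_{C^3}\le R\}.$$

**Assumption 2.** For some $D\ge1$, we have $0<\Delta\le D$ and $n\Delta\to\infty$.

#### 2.1.2 The Gaussian Step

Put $c_t=(1-e^{-\gamma t})/\gamma$. For $F=0$, the solution started at $(x,v)$ is
$$X_t=x+c_tv+\xi_t,\quad V_t=e^{-\gamma t}v+\zeta_t,\qquad \xi_t=\int_0^tc_{t-s}\,dB_s,\quad \zeta_t=\int_0^te^{-\gamma(t-s)}dB_s.\tag{LG}$$
This is the locally Gaussian step of [16] at zero force, with the friction integrated exactly.

**Lemma 1.** *For $0<t\le D$, we have $\xi_t=\lambda_t\zeta_t+\xi'_t$, where $|\lambda_t|\le Ct$ and $\xi'_t\sim\mathcal N(0,\sigma_t^2\mathrm{Id})$ is independent of $\zeta_t$. The coordinates of $\zeta_t,\xi_t,\xi_t'$ have variances comparable to $t,t^3,t^3$, respectively.*

*Proof.* The covariance of one coordinate pair of $(t^{-3/2}\xi_t,t^{-1/2}\zeta_t)$ is continuous and positive definite on $(0,D]$. As $t\to0$ it tends to the positive definite matrix $\begin{pmatrix}1/3&1/2\\1/2&1\end{pmatrix}$. Its eigenvalues therefore lie in $[c,C]$, and Gaussian regression gives the claim. ∎

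With $Y_t=e^{-\gamma t}v+\zeta_t$, it follows that
$$(P^0_tf)_k(v)=e^{ic_tk\cdot v-\sigma_t^2|k|^2/2}\;\mathbb E\big[e^{i\lambda_tk\cdot\zeta_t}f_k(Y_t)\big].\tag{1}$$

The following heuristic explains the rates. By (1), the position noise erases mode $k$ after a time of order $|k|^{-2/3}$. Within one step the mode thus acts for a time $\tau=\min(\Delta,|k|^{-2/3})$. It acts coherently only on particles with $|k\cdot v|\lesssim1/\tau$, and these form a fraction $\min(1,1/(\tau|k|))$ of the sample. The velocity noise has variance of order $\Delta$. So one observation should carry information of order $\Delta^{-1}\tau^2\min(1,1/(\tau|k|))$ about the mode.

We accordingly define
$$I(y)=\min\{\Delta,\ y^{-1},\ \Delta^{-1}y^{-5/3}\},\qquad \|H\|_\Delta^2=\sum_kI(\langle k\rangle)|H_k|^2 .$$
We will often use that
$$I(y)\text{ is non-increasing and }y^2I(y)\text{ is non-decreasing.}\tag{2}$$
Let $K$ solve $K^{2\beta+d}=nI(K)$. Then $K\to\infty$ under Assumption 2, and
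$$r_n:=K^{-\beta}=\max\Big\{(n\Delta)^{-\frac{\beta}{2\beta+d}},\ n^{-\frac{\beta}{2\beta+d+1}},\ (n/\Delta)^{-\frac{\beta}{2\beta+d+5/3}}\Big\}.$$

#### 2.1.3 The Estimator

Fix an even smooth function $\psi:\mathbb R^d\to[0,1]$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Let $\Lambda_K$ be the Fourier multiplier $\psi(k/K)$. It is a convolution with a kernel of $L^1$ norm at most $C$. Hence $\mathfrak F$ and all the sets $\Lambda_K\mathfrak F$ lie in one ball $\mathfrak B$ of $C^3$. Let $\mathcal G_n$ be a maximal $\delta$-separated subset of $\Lambda_K\mathfrak F$ for the norm $\|\cdot\|_\Delta$, where
$$\delta^2=K^d/n=I(K)K^{-2\beta}.$$

Proposition 1 below supplies a number $\Delta_0>0$, an integer $M$ and a vector-valued function $\varphi_0\in C_c^\infty(\mathbb T\times\mathbb R^d)$. They depend only on $d,\gamma,R,D$. Set $\varphi(x,v)=v$ if $\Delta\le\Delta_0$, and $\varphi=\varphi_0$ otherwise. Define
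$$m_G=P^G_\Delta\varphi,\qquad \Psi_k(G)=\frac1n\sum_{j=1}^ne_{-k}(X_{j\Delta})\big\{G(X_{j\Delta})-\gamma V_{j\Delta}-i(k\cdot V_{j\Delta})V_{j\Delta}\big\}.$$
The contrast function is
$$\ell_n(G)=\frac1\Delta\sum_{j=0}^{n-1}\mathbf 1_{\{|V_{j\Delta}|\le1\}}\big|\varphi(Z_{(j+1)\Delta})-m_G(Z_{j\Delta})\big|^2+n\,\mathbf 1_{\{\Delta>\Delta_0\}}\sum_{|k|\le M}|\Psi_k(G)|^2 .$$
The estimator $\hat F_n$ is a minimiser of $\ell_n$ over the finite set $\mathcal G_n$.

### 2.2 Asymptotic Results

**Theorem 1 (Upper Bound).** *Under Assumptions 1 and 2,*
$$\lim_{a\to\infty}\limsup_{n\to\infty}\ \sup_{F\in\mathfrak F}\mathbb P_F\big(\|\hat F_n-F\|_{L^2}>a\,r_n\big)=0.$$

**Theorem 2 (Lower Bound).** *Under Assumptions 1 and 2, there is $a>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\tilde F_n}\ \sup_{F\in\mathfrak F}\mathbb P_F\big(\|\tilde F_n-F\|_{L^2}\ge a\,r_n\big)\ge\tfrac12,$$
*where the infimum runs over all estimators. This remains true when the supremum is restricted to gradient forces.*

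With $\Delta_*=n^{-1/(2\beta+d+1)}$, the three regimes are:

| Step | Minimax rate |
|---|---|
| $\Delta\le\Delta_*$ | $(n\Delta)^{-\beta/(2\beta+d)}$ |
| $\Delta_*\le\Delta\le\Delta_*^{2/3}$ | $n^{-\beta/(2\beta+d+1)}$ |
| $\Delta_*^{2/3}\le\Delta\le D$ | $(n/\Delta)^{-\beta/(2\beta+d+5/3)}$ |

**Remark 1.** Suppose that $F$ is a gradient and that the data are $n$ independent draws from $\pi_F$. The problem is then to estimate the logarithmic gradient of a density with $\beta+1$ derivatives, and no estimator beats the classical rate $n^{-\beta/(2\beta+d+2)}$. (This also follows from the construction in Section 3.3.) At a fixed step, Theorem 1 is faster by a power of $n$. The gain comes from the transitions of particles that start nearly at rest in the direction of the mode being estimated.

**Remark 2.** The first row of the table gives the sharp design condition $n\Delta^{2\beta+d+1}=O(1)$. For a given number of observations, the best rate is $n^{-\beta/(2\beta+d+1)}$, and every step in the middle row attains it.

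## 3. Proofs

### 3.1 Preliminaries

We use three standard facts. All constants are uniform over $F\in\mathfrak B$.

**(S1)** The noise is additive, so the derivatives of the flow solve ordinary differential equations. Up to order three they are bounded deterministically on $[0,D]$. Hence, if $f\in C^3$ has bounded derivatives of orders one to three, so does $P_t^Ff$, with bounds larger by at most a factor $C$. Itô's formula along (LG) gives
$$P^F_tf=P^0_tf+\int_0^tP^0_s\big[F\cdot\nabla_vP^F_{t-s}f\big]\,ds.\tag{3}$$

**(S2)** Lift (UL) to $\mathbb R^{2d}$, and let $\theta_t$ be its noiseless flow. By [6, Theorem 1.1], for $t\in[1,2D+2]$ the transition density satisfies
$$c\,e^{-C|z'-\theta_t(z)|^2}\le p_t(z,z')\le Ce^{-c|z'-\theta_t(z)|^2}.$$
After periodisation, the density and its position marginal are at most $C$. The density is bounded below when $v$ and $v'$ stay in a bounded set.

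**(S3)** We have $|V_t-e^{-\gamma t}V_0-\zeta_t|\le C$, so $1+|v|^p$ is a Lyapunov function for $P_1^F$ for each $p\ge1$. By (S2), its sublevel sets satisfy a minorisation condition. Harris' theorem [13] gives a unique invariant law with bounded moments, and
$$|P_t^Ff-\pi_F(f)|\le Ce^{-ct}(1+|v|^2)\quad\text{whenever }|f|\le1+|v|^2.$$
For such $f$, summing covariances yields
$$\operatorname{Var}_F\Big(\frac1N\sum_{j=1}^Nf(Z_{jh})\Big)\le\frac{C}{N\min(h,1)}.\tag{4}$$
Invariance and (S2) show that the density of $\pi_F$ is at most $C$ everywhere and at least $c$ on $\{|v|\le1\}$. They also give $c\le\rho_F\le C$.

*Two Key Estimates.* The population version of the contrast is
$$\Gamma(F,G)=\Delta^{-1}\|m_F-m_G\|_*^2+\mathbf 1_{\{\Delta>\Delta_0\}}\sum_{|k|\le M}\big|\big(\rho_F(F-G)\big)_k\big|^2 .$$

**Proposition 1.** *One can choose $\Delta_0$, $M$ and $\varphi_0$ so that, for all $\Delta\le D$ and $F,G\in\mathfrak B$,*
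$$c\|F-G\|_\Delta^2\le\Gamma(F,G)\le C\|F-G\|_\Delta^2 .$$

**Proposition 2.** *For all $\Delta\le D$ and $F\in\mathfrak B$,*
$$\int\chi^2\big(P^F_\Delta(z,\cdot)\,\big\|\,P^0_\Delta(z,\cdot)\big)\,\pi_0(dz)\le C\|F\|_\Delta^2+C\Delta^2\|F\|_\infty^4 .$$

They are proved in Appendices A and B, respectively.

### 3.2 Proof of Theorem 1

The symbol $O_{\mathbb P}$ and all limits in probability are uniform over $F\in\mathfrak F$.

**Step I. The net.** Work in the space of real vector-valued trigonometric polynomials with frequencies $|k|\le2K$. The open $\|\cdot\|_\Delta$-balls of radius $\delta/2$ centred at the points of $\mathcal G_n$ are disjoint. By (2), they all lie in an $H^\beta$-ball of radius $C$. Both kinds of ball are ellipsoids, and by (2) the ratio of their semi-axes at frequency $k$ is at most $C(K/\langle k\rangle)^{\beta+1}$. Comparing volumes,
$$\log|\mathcal G_n|\le d\sum_{|k|\le2K}\log\big(C(K/\langle k\rangle)^{\beta+1}\big)\le CK^d.\tag{5}$$
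Also $\|F-\Lambda_KF\|_\Delta^2\le R^2I(K)K^{-2\beta}$. So there is $G_*\in\mathcal G_n$ with $\|F-G_*\|_\Delta\le(R+1)\delta$. Proposition 1 then gives
$$n\Gamma(F,G_*)\le CK^d.\tag{6}$$

**Step II. The noise.** Put $\epsilon_j=\varphi(Z_{(j+1)\Delta})-m_F(Z_{j\Delta})$. Given the past up to time $j\Delta$, it satisfies $\mathbb E\,e^{a\cdot\epsilon_j}\le e^{C\Delta|a|^2}$ for all vectors $a$. Indeed, for $\Delta\le\Delta_0$ it is a copy of $\zeta_\Delta$ plus a centred term bounded by $C\Delta$. For $\Delta>\Delta_0$ it is centred and bounded. In both cases we also have $|m_F-m_G|\le C\Delta$.

Let $f_G=\mathbf 1_{\{|v|\le1\}}(m_F-m_G)$. The first sum in $\ell_n(G)$ equals $\ell^\circ+S(G)+2\mathcal M(G)$, where $\ell^\circ$ does not depend on $G$ and
$$S(G)=\frac1\Delta\sum_{j<n}|f_G(Z_{j\Delta})|^2,\qquad \mathcal M(G)=\frac1\Delta\sum_{j<n}f_G(Z_{j\Delta})\cdot\epsilon_j .$$
Successive conditioning gives $\mathbb E\exp(\lambda\mathcal M-C\lambda^2S)\le1$. Taking $\lambda=\pm1/(4C)$, we get $\mathbb P_F(|\mathcal M|>S/4+y)\le2e^{-cy}$. By (5) and a union bound, with probability tending to one,
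$$2|\mathcal M(G)|\le\tfrac12S(G)+CK^d\quad\text{for all }G\in\mathcal G_n.\tag{7}$$

**Step III. The empirical norm.** Let $p=\lceil1/\Delta\rceil$, so that $1\le p\Delta\le1+D$. For $0\le l<\lfloor n/(2p)\rfloor$, define
$$S_l=\frac1\Delta\sum_{j=2pl+p}^{2pl+2p-1}|f_G(Z_{j\Delta})|^2,\qquad J_l=\mathbf 1_{\{|V_{2pl\Delta}|\le1\}}.$$
Then $0\le S_l\le C$, and hence $e^{-S_l}\le1-cS_l$. Let $\mathbb E_l$ denote conditioning on the past up to time $2pl\Delta$. By (S2), $\mathbb E_lS_l\ge cJ_l\,p\Delta^{-1}\|m_F-m_G\|_*^2$. Therefore
$$\mathbb E_l\,e^{-S_l}\le\exp\big(-cJ_l\,p\Delta^{-1}\|m_F-m_G\|_*^2\big).$$
Iterating and applying Markov's inequality,
$$\mathbb P_F\Big(S(G)\le c\,p\Delta^{-1}\|m_F-m_G\|_*^2\sum_lJ_l-y\Big)\le e^{-y}.$$
The number of blocks tends to infinity, and $\mathbb EJ_l\ge c$. By (4), $\sum_lJ_l\ge cn/p$ with probability tending to one. Using (5) again, with probability tending to one,
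$$S(G)\ge cn\Delta^{-1}\|m_F-m_G\|_*^2-CK^d\quad\text{for all }G\in\mathcal G_n.\tag{8}$$
In the other direction, the density of $\pi_F$ is bounded, so (6) gives $\mathbb ES(G_*)\le CK^d$.

**Step IV. The moment equations and the conclusion.** Suppose first that $\Delta>\Delta_0$. The summand in $\Psi_k(G)$ is $\mathcal L_G(ve_{-k})$. Since $\pi_F(\mathcal L_F(ve_{-k}))=0$, we have $\mathbb E\Psi_k(G)=(\rho_F(G-F))_k$.

Let $\hat\rho_l=n^{-1}\sum_{j=1}^ne_{-l}(X_{j\Delta})$. For $G\in\mathcal G_n$ and $|k|\le M$, the Cauchy–Schwarz inequality gives
$$|\Psi_k(G)-\mathbb E\Psi_k(G)|\le|\Psi_k(0)-\mathbb E\Psi_k(0)|+\|G\|_{L^2}\Big(\sum_{|l|\le2K+M}|\hat\rho_l-(\rho_F)_l|^2\Big)^{1/2}.$$
By (4), this is $O_{\mathbb P}((K^d/n)^{1/2})$ uniformly in $G$.

Combine this with (6), (7) and (8). For either range of $\Delta$, and uniformly over $G\in\mathcal G_n$,
$$\ell_n(G)-\ell^\circ\ge cn\Gamma(F,G)-O_{\mathbb P}(K^d),\qquad \ell_n(G_*)-\ell^\circ\le O_{\mathbb P}(K^d).$$
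Since $\ell_n(\hat F_n)\le\ell_n(G_*)$, Proposition 1 yields $\|\hat F_n-F\|_\Delta^2=O_{\mathbb P}(\delta^2)$. Splitting the frequencies at $K$,
$$\|\hat F_n-F\|_{L^2}^2\le I(K)^{-1}\|\hat F_n-F\|_\Delta^2+K^{-2\beta}(2R)^2=O_{\mathbb P}(r_n^2).\qquad∎$$

### 3.3 Proof of Theorem 2

Let $N=\lceil K\rceil$, and fix a non-zero $\phi\in C_c^\infty((0,2\pi)^d)$. For a binary array $\omega$ indexed by $l\in\{0,\dots,N-1\}^d$, set
$$\Phi_\omega(x)=\eta N^{-\beta-1}\sum_l\omega_l\,\phi(Nx-2\pi l),\qquad F_\omega=-\nabla\Phi_\omega.$$
Here $\eta\in(0,1)$ is a small constant. The supports are disjoint, so $\|F_\omega\|_{C^j}\le C_j\eta N^{j-\beta}$ for every integer $j\ge0$. By interpolation between Sobolev norms, $F_\omega\in\mathfrak F$ for small $\eta$.

We also have $\|F_\omega\|_{H^{-1}}\le C\eta N^{-\beta-1}$. By (2),
$$\|F_\omega\|_\Delta^2\le I(N)\big(\|F_\omega\|_{L^2}^2+N^2\|F_\omega\|_{H^{-1}}^2\big)\le C\eta^2I(N)N^{-2\beta}.$$
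The term $\Delta^2\|F_\omega\|_\infty^4$ obeys the same bound, because $I(N)\ge c\Delta N^{-2}$.

The Gibbs formula gives $\pi_{F_\omega}\le C\pi_0$ and $\mathrm{KL}(\pi_{F_\omega}\|\pi_0)\le C\|\Phi_\omega\|_\infty^2$. Apply the chain rule for the Kullback–Leibler divergence, the inequality $\mathrm{KL}\le\chi^2$ and Proposition 2. The divergence of the law of the data under $F_\omega$ from its law under $0$ is then at most
$$C\eta^2\big(1+nI(N)N^{-2\beta}\big)\le C\eta^2N^d.$$

The Varshamov–Gilbert lemma [21, Lemma 2.9] gives $Q\ge2^{N^d/8}$ arrays that differ from each other, and from zero, in at least $N^d/8$ places. The corresponding forces are $c\eta N^{-\beta}$ apart in $L^2$. For small $\eta$, their divergences are at most $\frac1{10}\log Q$. By Fano's bound [21, Theorem 2.5], any estimator errs by at least half the separation, under one of these forces or the zero force, with probability at least $4/5-o(1)$. ∎

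## 4. Conclusion

We have found the minimax rate for the force of an underdamped Langevin diffusion for all bounded sampling steps. Two length scales govern it: the distance $\Delta$ travelled in one step, and the size $\Delta^{3/2}$ of the position noise. They separate degrees of ill-posedness $0$, $1/2$ and $5/6$.

The results assume a periodic force with at least three derivatives, known friction and noise level, and observed velocities. The estimator uses $\beta$ and $R$, and it searches an exponentially large set, so it is not a practical algorithm. Adaptive and computable estimators, and the rates when only positions are recorded, are not treated here.

## Appendix A. Proof of Proposition 1

Let $\vartheta(v)=(1+|v|^2)^{-d/2}$. It is square integrable and satisfies $|\nabla\vartheta|\le C\vartheta$. Define
$$\|f\|_{(a)}^2=\sum_k\langle k\rangle^{-2a}\int|f_k(v)|^2\vartheta(v)^2\,dv,$$
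so that $\|f\|_*\le C\|f\|_{(0)}$. For functions on $\mathbb T$, write $|A|_{\rm Lip}=\|A\|_\infty+\|\nabla_xA\|_\infty$. Set
$$\tau_k=\min(\Delta,\langle k\rangle^{-1}),\quad \tau_k'=\min(\Delta,\langle k\rangle^{-2/3}),\quad w_s(k)=\frac{\Delta}{(1+\Delta|k|)(1+s^{3/2}|k|)}.$$
Then $\tau_k\tau_k'=\Delta I(\langle k\rangle)$, and
$$\tau_ke^{-cs^3|k|^2}\le Cw_s(k),\quad \int_0^\Delta w_s(k)\,ds\le C\Delta I(\langle k\rangle),\quad \int_0^\Delta s\,w_s(k)\,ds\le C\langle k\rangle^{-2}.\tag{A.1}$$

### A.1 Auxiliary Results

**Lemma A.1.** *Let $w=w_s$ with $s\le D$, or let $w(k)=\langle k\rangle^{-2a}$ with $a\in[0,1]$. For a Lipschitz matrix field $A$ on $\mathbb T$,*
$$\sum_kw(k)|(AH)_k|^2\le C|A|_{\rm Lip}^2\sum_kw(k)|H_k|^2 .$$

*Proof.* Let $0\le b\le D^{3/2}$. The norm with weight $(1+b|k|)^2$ is equivalent to $\|H\|_{L^2}+b\|\nabla H\|_{L^2}$, so the Leibniz rule proves the bound for this weight. Duality gives it for $(1+b|k|)^{-2}$. An operator bounded on two weighted $\ell^2$ spaces is bounded for every geometric mean of the weights [1, Theorem 5.4.1]. Up to constant factors, both weights in the statement are such means. ∎

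**Lemma A.2.** *For $0<s\le D$ and $0\le b\le a\le1$,*
$$\|P_s^0f\|_{(a-b)}\le Cs^{-3b/2}\|f\|_{(a)},\qquad\|\nabla_vP_s^0f\|_{(a)}\le Cs^{-1/2}\|f\|_{(a)}.\tag{A.2}$$
*Moreover, $\|\rho_F\|_{H^1}\le C$ for $F\in\mathfrak B$.*

*Proof.* We have $\vartheta(v)\le C(1+|\zeta_s|)^d\vartheta(Y_s)$. By (1), Lemma 1 and Minkowski's inequality, $P^0_s$ acts on mode $k$ with norm at most $Ce^{-cs^3|k|^2}$ in $L^2(\vartheta^2dv)$. This gives the first bound.

Differentiate (1) in $v$ and integrate by parts in $\zeta_s$. This inserts a factor bounded by $C(s|k|+|\zeta_s|/s)$. Since $s|k|e^{-cs^3|k|^2}\le Cs^{-1/2}$, the second bound follows.

Now let $f$ be bounded in $C^3$ and $a\in\{1/2,1\}$. By (3), Lemma A.1 and Gronwall's inequality with kernel $s^{-1/2}$,
$$\|\nabla_vP^F_tf\|_{(a)}\le Ct^{-1/2}\|f\|_{(a)}.$$
Inserting this in (3) gives $\|P^F_{1/2}f\|_{(a-1/2)}\le C\|f\|_{(a)}$. Applying the last bound twice, $\|P_1^Fg\|_{(0)}\le C\|g\|_{H^{-1}}$ for smooth $g=g(x)$. By (S3), the density of $\pi_F$ divided by $\vartheta$ is bounded in $L^2$. Hence
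$$\Big|\int g\rho_F\Big|=|\pi_F(P_1^Fg)|\le C\|g\|_{H^{-1}}.\qquad∎$$

**Lemma A.3.** *Let $\chi\in C^1(\mathbb R^d)\cap H^1(\mathbb R^d)$. Let $g_s(x,v)$ and $\nabla_vg_s(x,v)$ be bounded and continuous. For $t\le\Delta$, put $U=\int_0^tP_s^0g_s\,ds$ and*
$$N_s(k)=\int\mathbb E\Big[(\chi^2+|\nabla\chi|^2)(v)\,|g_{s,k}(Y_s)|^2+\chi^2(v)\,|\nabla_vg_{s,k}(Y_s)|^2\Big]dv.$$
*Then*
$$\int\chi^2\big(|U_k|^2+\langle k\rangle^{-2/3}|\nabla_vU_k|^2\big)\,dv\le C\tau_k\int_0^te^{-cs^3|k|^2}N_s(k)\,ds.$$

*Proof.* By (1), $\chi U_k=\int_0^te^{ic_sk\cdot v}a_s(v)\,ds$, where $\|a_s\|_{H^1(\mathbb R^d)}^2\le Ce^{-cs^3|k|^2}N_s(k)$. Its Fourier transform in $v$ is $\int_0^t\hat a_s(\eta-c_sk)\,ds$. Since $dc_s/ds\ge e^{-\gamma D}$,
$$\sup_\eta\int_0^t\frac{ds}{1+|\eta-c_sk|^2}\le C\tau_k.$$
The Cauchy–Schwarz inequality and Plancherel's theorem give
$$\Big\|\int_0^te^{ic_sk\cdot v}a_s\,ds\Big\|_{L^2}^2\le C\tau_k\int_0^t\|a_s\|_{H^1}^2\,ds.\tag{A.3}$$
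This proves the bound for $U_k$.

For the gradient, use
$$\nabla_v(P^0_sg_s)_k=ic_sk\,(P_s^0g_s)_k+e^{-\gamma s}(P^0_s\nabla_vg_s)_k.$$
The first term is handled by (A.3), because $s^2|k|^2e^{-cs^3|k|^2}\le C|k|^{2/3}e^{-cs^3|k|^2/2}$. For the second, the Cauchy–Schwarz inequality in $s$ gives the bound $C\tau'_k\int_0^te^{-cs^3|k|^2}N_s(k)\,ds$. We conclude because $\tau_k'\le\langle k\rangle^{1/3}\tau_k$. ∎

We will apply this with $g_s=A_s(x,v)H(x)$. Lemma A.1, used at each value of $Y_s$, then gives for any weight $w$ of that lemma
$$\sum_kw(k)N_s(k)\le Cb_s\sum_kw(k)|H_k|^2,\tag{A.4}$$
where
$$b_s=\int\mathbb E\Big[(\chi^2+|\nabla\chi|^2)\,|A_s(\cdot,Y_s)|_{\rm Lip}^2+\chi^2\,|\nabla_vA_s(\cdot,Y_s)|^2_{\rm Lip}\Big]dv.$$

**Lemma A.4.** *Let $H=H(x)$, $U=\int_0^\Delta P^0_sH\,ds$ and $0<\varepsilon\le1$. Then*
$$\int_{|v|\le\varepsilon}|U_k|^2dv\ge c\,\varepsilon^{d-1}(\tau_k')^2\min\Big\{\varepsilon,\frac1{\tau_k'\langle k\rangle}\Big\}|H_k|^2.$$
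*In particular, $\|U\|_*^2\ge c\Delta\|H\|_\Delta^2$.*

*Proof.* Let $q_s\asymp s^3$ be the variance of a coordinate of $\xi_s$. Then
$$U_k=H_k\int_0^\Delta e^{ic_sk\cdot v-q_s|k|^2/2}ds.$$
Since $\cos y\ge1-|y|$ and $c_s\le s$, the real part of the integral is at least $c\tau_k'-C|k\cdot v|(\tau_k')^2$. It is therefore at least $c\tau'_k/2$ on a slab $|k\cdot v|\le c'/\tau_k'$. The part of this slab inside the ball has volume at least $c\varepsilon^{d-1}\min\{\varepsilon,1/(\tau_k'\langle k\rangle)\}$. For $\varepsilon=1$, the resulting factor is $\tau_k'\tau_k=\Delta I(\langle k\rangle)$. ∎

The next lemma says that the transition law remains sensitive to the initial velocity after any finite time. It is what allows large steps.

**Lemma A.5.** *For each $\Delta_0\in(0,D]$ there is a vector-valued $\varphi_0\in C_c^\infty$ such that*
$$|\nabla_vP^G_\Delta\varphi_0(x,0)\,e|\ge c$$
*for all $G\in\mathfrak B$, $\Delta\in[\Delta_0,D]$, $x\in\mathbb T$ and unit vectors $e$.*

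*Proof.* The closure of $\mathfrak B$ in $C^2$ is compact. For fixed $f\in C_c^\infty$, the derivative $e\cdot\nabla_vP^G_\Delta f(x,0)$ is continuous in $(G,\Delta,x,e)$. By a finite covering, it suffices to find, for each such quadruple, one $f$ for which this derivative is not zero.

Suppose that there is none. Let $J=(J^x,J^v)$ be the derivative of the flow at $(x,0)$ in the direction $(0,e)$. It is deterministically bounded and solves
$$\dot J^x=J^v,\qquad\dot J^v=\nabla G(X_t)J^x-\gamma J^v .$$
By assumption, $\mathbb E[\nabla f(Z_\Delta)\cdot J_\Delta]=0$ for all $f\in C_c^\infty$. Since $V_\Delta$ has Gaussian tails, a cut-off extends this to $f=\exp(\lambda e\cdot v)$. Let $\mathbb Q_\lambda$ be the probability measure with density proportional to $\exp(\lambda e\cdot V_\Delta)$. Then
$$\mathbb E_{\mathbb Q_\lambda}[e\cdot J_\Delta^v]=0\quad\text{for all }\lambda>0.\tag{A.5}$$

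Define $\mathbb Q^0_\lambda$ in the same way, with $\zeta_\Delta$ in place of $V_\Delta$. As $|V_t-\zeta_t|\le C$, we have $d\mathbb Q_\lambda/d\mathbb Q^0_\lambda\le e^{C\lambda}$. By the Cameron–Martin theorem, $\mathbb Q_\lambda^0$ shifts the process $\zeta_t$ by $\lambda\kappa_te$. Here $\kappa_t=\operatorname{Cov}(e\cdot\zeta_t,e\cdot\zeta_\Delta)$ is smooth, and positive on $(0,\Delta]$. The Gaussian tail bound for $\sup_t|\zeta_t|$ gives
$$\mathbb Q_\lambda\Big(\sup_{t\le\Delta}|V_t-\lambda\kappa_te|>\lambda^{2/3}\Big)\le Ce^{C\lambda-c\lambda^{4/3}}\longrightarrow0\qquad(\lambda\to\infty).$$

Outside this event,
$$\tfrac{d}{dt}G(X_t)=\lambda\kappa_t\,\nabla G(X_t)e+O(\lambda^{2/3}).$$
Fix $t_0\in(0,\Delta)$, multiply by $c_t/(\lambda\kappa_t)$, and integrate by parts from $t_0$ onwards. We obtain
$$\sup_{t\le\Delta}\Big|\int_0^tc_s\nabla G(X_s)e\,ds\Big|\le Ct_0+C_{t_0}\lambda^{-1/3}.$$
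The difference $J_t-(c_te,e^{-\gamma t}e)$ starts at zero and solves the same linear system as $J$, with forcing $(0,c_t\nabla G(X_t)e)$. Since $t_0$ is arbitrary, Gronwall's inequality shows that it tends to zero in $\mathbb Q_\lambda$-probability. By boundedness, the left side of (A.5) tends to $e^{-\gamma\Delta}>0$. This is a contradiction. ∎

### A.2 Proof of the Proposition

Let $H=F-G$. For $t\le\Delta$, set
$$u(t)=P_t^F\varphi-P_t^G\varphi,\qquad A(t)=\nabla_vP^G_t\varphi,\qquad u_0(t)=\int_0^tP_s^0[A(t-s)H]\,ds.$$
Thus $u(\Delta)=m_F-m_G$, and $\|A(t)\|_{C^2}\le C$ by (S1). Subtracting two copies of (3),
$$u(t)=u_0(t)+\int_0^tP_s^0[F\cdot\nabla_vu(t-s)]\,ds.\tag{A.6}$$

**Step I. Reduction to the Gaussian step.** Use Lemma A.3 with $\chi=\vartheta$, for which $b_s\le C$. By (A.1) and (A.4),
$$\|u_0(\Delta)\|_{(0)}^2\le C\Delta\|H\|_\Delta^2.\tag{A.7}$$
The same lemma gives
$$\|\nabla_vu_0(t)\|_{(1/2)}^2\le C\int_0^t\sum_k\langle k\rangle^{-1/3}\tau_k\,e^{-cs^3|k|^2}N_s(k)\,ds.$$
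The weight in this sum is at most $Cw_s(k)$. It is also at most $Cs^{-3/4}\langle k\rangle^{-11/6}$. By (A.4),
$$\sup_{t\le\Delta}\|\nabla_vu_0(t)\|_{(1/2)}\le C\min\big\{\Delta^{1/2}\|H\|_\Delta,\ \|H\|_{H^{-11/12}}\big\}.$$
Next, (A.6), (A.2) and Lemma A.1 imply
$$\|\nabla_vu(t)\|_{(1/2)}\le\|\nabla_vu_0(t)\|_{(1/2)}+C\int_0^ts^{-1/2}\|\nabla_vu(t-s)\|_{(1/2)}\,ds.$$
The left side is bounded by (S1). By Gronwall's inequality, $\nabla_vu$ obeys the same bound as $\nabla_vu_0$. Use (A.6) once more, now with the first bound in (A.2) and $a=b=1/2$:
$$\|u(\Delta)-u_0(\Delta)\|_{(0)}\le C\Delta^{1/4}\min\big\{\Delta^{1/2}\|H\|_\Delta,\ \|H\|_{H^{-11/12}}\big\}.\tag{A.8}$$

**Step II. The upper bound.** By (A.7) and (A.8), $\|u(\Delta)\|_*^2\le C\Delta\|H\|_\Delta^2$. For $\Delta>\Delta_0$, the norms $\|\cdot\|_\Delta$ and $\|\cdot\|_{H^{-5/6}}$ are equivalent. For $|k|\le M$, Lemma A.2 gives
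$$|(\rho_FH)_k|\le\|\rho_Fe_{-k}\|_{H^1}\|H\|_{H^{-1}}\le C\|H\|_{H^{-5/6}}.$$
So the upper bound holds for any fixed choice of $\Delta_0,M,\varphi_0$.

**Step III. The lower bound for small steps.** Take $\varphi=v$. Then
$$P_t^G\varphi=e^{-\gamma t}v+\int_0^te^{-\gamma(t-s)}P_s^GG\,ds,$$
so $\|A(t)-\mathrm{Id}\|_{C^2}\le Ct$ by (S1). Apply Lemma A.3 and (A.4) with $A_s=A(\Delta-s)-\mathrm{Id}$, for which $b_s\le C\Delta^2$. Together with Lemma A.4 and (A.8), this gives
$$\|u(\Delta)\|_*\ge(c-C\Delta-C\Delta^{1/4})\,\Delta^{1/2}\|H\|_\Delta .$$
Fix $\Delta_0\le1$ so that the bracket is at least $c/2$ for $\Delta\le\Delta_0$.

**Step IV. Large steps and high frequencies.** Let $\Delta>\Delta_0$, and take $\varphi_0$ from Lemma A.5. The matrix $A_*(x)=A(\Delta)(x,0)$ has the Lipschitz left inverse $(A_*^\top A_*)^{-1}A_*^\top$. By Lemma A.1,
$$\|A_*H\|_{H^{-5/6}}\ge c\|H\|_{H^{-5/6}}.$$
Write $u_0(\Delta)=U^1+U^2+U^3$ according to the decomposition
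$$A(\Delta-s)=A_*+\big(A(\Delta)-A_*\big)+\big(A(\Delta-s)-A(\Delta)\big).$$
Let $\|\cdot\|_\varepsilon$ be the norm of $L^2(\mathbb T\times\{|v|\le\varepsilon\})$, with $\varepsilon\le1$. Below, only $C_\varepsilon$ depends on $\varepsilon$.

*The term $U^1$.* For $|k|\ge C_\varepsilon$, the factor in Lemma A.4 equals $c\varepsilon^{d-1}|k|^{-5/3}$. Hence
$$\|U^1\|_\varepsilon^2\ge c\,\varepsilon^{d-1}\|H\|^2_{H^{-5/6}}-C_\varepsilon\|H\|_{H^{-1}}^2 .$$

*The term $U^2$.* Choose $0\le\chi\le1$ equal to $1$ on $\{|v|\le\varepsilon\}$, supported in $\{|v|\le2\varepsilon\}$, with $|\nabla\chi|\le C/\varepsilon$. Since $|A(\Delta)(\cdot,y)-A_*|_{\rm Lip}\le C|y|$,
$$b_s\le C\int_{|v|\le2\varepsilon}\big(\varepsilon^{-2}\mathbb E|Y_s|^2+1\big)dv\le C\varepsilon^d(1+s/\varepsilon^2).$$
Lemma A.3, (A.4) and (A.1) give
$$\|U^2\|_\varepsilon^2\le C\varepsilon^d\|H\|_{H^{-5/6}}^2+C_\varepsilon\|H\|_{H^{-1}}^2 .$$

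*The term $U^3$.* We have $\partial_tA(t)=\nabla_vP_t^G\mathcal L_G\varphi_0$, and $\mathcal L_G\varphi_0$ is bounded in $C^3$. Thus $\|A(\Delta-s)-A(\Delta)\|_{C^2}\le Cs$. By Lemma A.1 and (A.2),
$$\|U^3\|_{(0)}\le C\int_0^\Delta s^{-3/2}\,s\,ds\ \|H\|_{H^{-1}}\le C\|H\|_{H^{-1}} .$$

Now fix $\varepsilon$ so small that the term of order $\varepsilon^d$ is absorbed by the one of order $\varepsilon^{d-1}$. With (A.8), we obtain
$$\|H\|_{H^{-5/6}}\le C\|u(\Delta)\|_*+C\|H\|_{H^{-11/12}}.$$
The frequencies $|k|>M_0$ contribute at most $M_0^{-1/12}\|H\|_{H^{-5/6}}$ to the last norm. For a large fixed $M_0$, therefore,
$$\|H\|_{H^{-5/6}}\le C\|u(\Delta)\|_*+C\max_{|k|\le M_0}|H_k|.\tag{A.9}$$

**Step V. Large steps and low frequencies.** Let $|k|\le M_0$. By (S3) and Lemma A.2, $e_{-k}/\rho_F$ is bounded in $H^1\cap L^\infty$. So is $q=\Lambda_{M/2}(e_{-k}/\rho_F)$, uniformly in $M$. Hence
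$$\|e_{-k}-q\rho_F\|_{H^1}\le C,\qquad\|e_{-k}-q\rho_F\|_{L^2}\le C/M.$$
By interpolation, the $H^{5/6}$ norm is at most $CM^{-1/6}$. Since $q$ has frequencies at most $M$,
$$|H_k|\le\Big|\int Hq\rho_F\Big|+CM^{-1/6}\|H\|_{H^{-5/6}}\le C\Big(\sum_{|l|\le M}|(\rho_FH)_l|^2\Big)^{1/2}+CM^{-1/6}\|H\|_{H^{-5/6}}.$$
Insert this in (A.9), and fix $M$ large enough to absorb the last term. This gives $\|H\|_\Delta^2\le C\,\Gamma(F,G)$. ∎

## Appendix B. Proof of Proposition 2

We work under $\mathbb P_0$. Then $X_0$ is uniform, $V_0$ is an independent Gaussian vector, and $X_t=X_0+c_tV_0+\xi_t$.

Let $h_1,h_2$ be an orthonormal basis of $\mathcal V=\operatorname{span}\{1,e^{\gamma s}\}\subset L^2[0,\Delta]$. Put $\Xi_a=\int_0^\Delta h_a\,dB$ for $a=1,2$. The standard Gaussian pair $\Xi=(\Xi_1,\Xi_2)$ is an invertible linear transform of $(\xi_\Delta,\zeta_\Delta)$. In particular, $Z_\Delta$ is a function of $(Z_0,\Xi)$.

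**Step I. Linearisation.** By Girsanov's theorem, the path likelihood ratio given $Z_0$ is the solution of $\mathcal E_t=1+\int_0^t\mathcal E_sF(X_s)\cdot dB_s$. By Jensen's inequality, the quantity to be bounded is at most $\mathbb E\big|\mathbb E[\mathcal E_\Delta-1\mid Z_0,\Xi]\big|^2$.

Since $\mathbb E(\mathcal E_t-1)^2\le Ct\|F\|_\infty^2$, Itô's isometry gives
$$\mathbb E\Big|\mathcal E_\Delta-1-\int_0^\Delta F(X_t)\cdot dB_t\Big|^2\le C\Delta^2\|F\|_\infty^4 .$$
Expand $F$ in Fourier series. Distinct modes are orthogonal because $X_0$ is uniform. It therefore suffices to prove that $\mathbb E|y_k|^2\le CI(\langle k\rangle)$, where
$$y_k=\mathbb E\Big[\int_0^\Delta e^{ic_tk\cdot V_0}e^{ik\cdot\xi_t}\,dB_t\ \Big|\ V_0,\Xi\Big].$$

**Step II. The Gaussian bridge.** Let $g_t(s)=c_{t-s}\mathbf 1_{\{s<t\}}$, $\mu_a(t)=\langle g_t,h_a\rangle$ and $\nu_t=\operatorname{dist}(g_t,\mathcal V)^2$. Given $\Xi$, the vector $\xi_t$ is Gaussian with mean $\sum_a\mu_a(t)\Xi_a$ and covariance $\nu_t\mathrm{Id}$. With $\bar t=\min(t,\Delta-t)$, we claim that
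$$h_1^2+h_2^2\le\frac C\Delta,\qquad\nu_t\ge c\,\bar t^{\,3},\qquad\Big|\sum_ah_a(t)\mu_a(t)\Big|\le\frac{C\bar t^{\,2}}\Delta.\tag{B.1}$$

Put $f_b(y)=(1-e^{-by})/b$, with $f_0(y)=y$. The substitution $s=\Delta(1-y)$ maps $\mathcal V$ to the span of $1$ and $f_{\gamma\Delta}$ on $[0,1]$. These two functions are bounded, and their Gram matrix is uniformly positive definite for $\Delta\in[0,D]$. This proves the first bound.

For the second, restrict to $s=t-\bar ty$ with $y\in[-1,1]$, and put $b=\gamma\bar t$. Then
$$\nu_t\ge\bar t^{\,3}\operatorname{dist}\big(f_b\mathbf 1_{\{y>0\}},\operatorname{span}\{1,f_b\}\big)^2,$$
with the distance taken in $L^2[-1,1]$. This distance is continuous in $b\in[0,\gamma D]$. It is positive because the first function has a corner at zero.

For the third bound, note that the sum is $(\Pi g_t)(t)$, where $\Pi$ is the orthogonal projection on $\mathcal V$. The kernel of $\Pi$ is bounded by $C/\Delta$, so the sum is at most $Ct^2/\Delta$ in modulus. On the other hand, the function $s\mapsto c_{t-s}$, taken on all of $[0,\Delta]$, belongs to $\mathcal V$ and vanishes at $s=t$. We may thus subtract it from $g_t$ without changing $(\Pi g_t)(t)$. The difference has $L^1$ norm at most $C(\Delta-t)^2$, which completes the proof of (B.1).

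**Step III. The conditional score.** For a smooth compactly supported $\phi$ and a bounded adapted scalar process $f_t$, integration by parts on Wiener space gives
$$\mathbb E\Big[\phi(\Xi)\int_0^\Delta f_t\,dB_t\Big]=\sum_a\int_0^\Delta h_a(t)\,\mathbb E\big[\nabla_a\phi(\Xi)\,\mathbb E[f_t\mid\Xi]\big]\,dt.$$
Apply this given $V_0$, and then integrate by parts in $\Xi$. We find $y_k=\int_0^\Delta e^{ic_tk\cdot V_0}\alpha_t\,dt$, where
$$\alpha_t=\sum_ah_a(t)\big(\Xi_a-i\mu_a(t)k\big)\,\exp\Big(i\sum_{a'}\mu_{a'}(t)\,k\cdot\Xi_{a'}-\tfrac12\nu_t|k|^2\Big).$$
By (B.1) and $\bar t\le\Delta$,
$$\mathbb E|\alpha_t|^2\le C\Big(\frac1\Delta+\frac{\bar t^{\,4}|k|^2}{\Delta^2}\Big)e^{-c\bar t^3|k|^2}\le\frac C\Delta\,e^{-c\bar t^3|k|^2/2}.$$

The vector $\alpha_t$ does not depend on $V_0$. For fixed $\Xi$, apply (A.3) with $a_t(v)$ equal to $\alpha_t$ times the square root of the density of $V_0$. Averaging over $\Xi$,
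$$\mathbb E|y_k|^2\le C\tau_k\int_0^\Delta\mathbb E|\alpha_t|^2\,dt\le\frac{C\tau_k\tau_k'}\Delta=CI(\langle k\rangle).\qquad∎$$

## References

[1] Bergh, J. and Löfström, J. (1976). *Interpolation Spaces: An Introduction.* Springer.

[2] Bouchut, F. (2002). Hypoelliptic regularity in kinetic equations. *J. Math. Pures Appl.* **81**.

[3] Cattiaux, P., León, J. R. and Prieur, C. (2014). Estimation for stochastic damping Hamiltonian systems under partial observation. II. Drift term. *ALEA* **11**.

[4] Chorowski, J. (2018). Nonparametric volatility estimation in scalar diffusions: optimality across observation frequencies. *Bernoulli* **24**.

[5] Comte, F., Genon-Catalot, V. and Rozenholc, Y. (2007). Penalized nonparametric mean square estimation of the coefficients of diffusion processes. *Bernoulli* **13**.

[6] Delarue, F. and Menozzi, S. (2010). Density estimates for a random noise propagating through a chain of differential equations. *J. Funct. Anal.* **259**.

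[7] Dexheimer, N. and Strauch, C. (2022). Estimating the characteristics of stochastic damping Hamiltonian systems from continuous observations. *Stochastic Process. Appl.* **153**.

[8] Ditlevsen, S. and Samson, A. (2019). Hypoelliptic diffusions: filtering and inference from complete and partial observations. *J. R. Stat. Soc. B* **81**.

[9] Giordano, M. and Wang, S. (2025). Statistical algorithms for low-frequency diffusion data: a PDE approach. *Ann. Statist.* **53**.

[10] Gloter, A. and Yoshida, N. (2020). Adaptive and non-adaptive estimation for degenerate diffusion processes. arXiv:2002.10164.

[11] Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* **32**.

[12] Golse, F., Lions, P.-L., Perthame, B. and Sentis, R. (1988). Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* **76**.

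[13] Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI.* Birkhäuser.

[14] Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: generating moment implications for continuous-time Markov processes. *Econometrica* **63**.

[15] Hoffmann, M. (1999). Adaptive estimation in diffusion processes. *Stochastic Process. Appl.* **79**.

[16] Iguchi, Y., Beskos, A. and Pavliotis, G. A. (2025). Parameter estimation for weakly interacting hypoelliptic diffusions. arXiv:2508.04287.

[17] Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* **52**.

[18] Nickl, R. and Söhl, J. (2017). Nonparametric Bayesian posterior contraction rates for discretely observed scalar diffusions. *Ann. Statist.* **45**.

[19] Nickl, R., van de Geer, S. and Wang, S. (2020). Convergence rates for penalized least squares estimators in PDE constrained regression problems. *SIAM/ASA J. Uncertain. Quantif.* **8**.

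[20] Pokern, Y., Stuart, A. M. and Wiberg, P. (2009). Parameter estimation for partially observed hypoelliptic diffusions. *J. R. Stat. Soc. B* **71**.

[21] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

[22] Strong well-posedness of kinetic SDEs with spatially 1/2-Hölder drifts (2026). arXiv:2612.34720.
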